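\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathfrak A}
\newcommand{\N}{\mathfrak N}
\newcommand{\T}{\mathfrak T}
\newcommand{\V}{\mathfrak V}
\newcommand{\W}{\mathfrak W}
\newcommand{\X}{\mathfrak X}
\newcommand{\var}{\operatorname{var}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\Rec}{\operatorname{Rec}}

\begin{document}

\title[A finite basis theorem for metanilpotent varieties]{A finite basis theorem for metanilpotent varieties of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a metanilpotent group $G$ of finite exponent has a finite identity basis whenever $G''$ is nilpotent and the nilpotent subgroups of $G'$ have bounded class. In particular, if $m$ and $n$ are coprime, this holds for every extension of a nilpotent group of exponent $m$, of any class, by a nilpotent metabelian group of exponent $n$. Bryant and Krasil'nikov proved the case in which both classes are at most two. For a nilpotent metabelian variety $\W$ of finite exponent, we obtain an exact criterion: all extensions of nilpotent $\pi$-groups of finite exponent by groups in $\W$ are finitely based if and only if the $\pi$-groups in $\W$ are abelian. The proof rests on a well-quasi-ordering theorem for polynomial functions on groups with ordered and labelled generators.
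\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
A group or variety is \emph{finitely based} when finitely many of its identities imply all the others. A variety is \emph{Specht} when it and all its subvarieties are finitely based, and a \emph{limit variety} is a minimal non-finitely based one. We write $\N_{c,m}$ for the variety of groups of class at most $c$ and exponent dividing $m$, and $\A_m=\N_{1,m}$. Put $\T_2=\N_{2,4}$, and $\T_p=\N_{2,p}$ for odd primes $p$.

Gao and Zhou \cite{GZ} constructed an explicit limit variety inside $\N_{2,4}\T_2$, and Gao and Ren \cite{GR} constructed one inside $\N_{p,p}\T_p$ for each odd $p$. In these metanilpotent examples, the same prime occurs in the nilpotent kernel and in the derived subgroup of the quotient. One would like to know whether the finite basis property can fail without such a prime. A related problem, suggested by the work of Bryant and Krasil'nikov \cite{BK}, is whether a soluble group of finite exponent is finitely based when its nilpotent subgroups have bounded class.

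Krasil'nikov \cite{K90} proved that all nilpotent-by-abelian groups are finitely based. For a non-abelian quotient of coprime exponent, Brady, Bryce and Cossey \cite{BBC} treated $\A_m\N_{2,n}$, and Atkinson \cite{At} treated exponent six. The closest earlier result is that of \cite{BK}: the variety $\N_{2,m}\N_{2,n}$ is Specht when $m$ and $n$ are coprime.

Here the kernel may have any class, and the quotient may be any nilpotent metabelian group of finite exponent. Only its derived subgroup needs to be coprime to the kernel. The main result, Theorem~\ref{main}, therefore contains the theorem of \cite{BK} and the finite-exponent case of \cite{K90}, and it uses neither. It also shows that, for these quotients, the limit varieties of \cite{GZ,GR} identify exactly the primes at which finite basability can fail. We do not settle the bounded-class problem in full. Quotients that are not metabelian, and groups that are not metanilpotent, lie outside our argument.

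The proof cancels leading terms, following the method that Cohen \cite{Cohen} based on Higman's lemma \cite{H52}. The difficulty is that a substitution must preserve a character of the derived subgroup while also respecting the order on terms. Theorem~\ref{wqo} produces such substitutions. It combines two kinds of finiteness. One is the well-quasi-ordering of tensors over finite fields, due to Blatter, Draisma and Rupniewski \cite{BDR}. The other is the order-preserving embedding used by Putman and Sam \cite{PS} and by Sam and Snowden \cite{SS} for the Lannes--Schwartz conjecture. The idea of lowering the degree by fixing finitely many arguments goes back to Draisma \cite{Dr}. Marking the last occurrence of each letter is a standard device, also used in \cite{GZ,GR}. We prove Theorem~\ref{wqo} directly, from Ramsey's theorem and an ultraproduct.

Section~\ref{sec:polynomial} collects the facts about polynomial functions, and Section~\ref{sec:embedding} proves the embedding theorem. Section~\ref{sec:factors} reduces chains of varieties to chains in lower central factors, which are shown to stabilize in Section~\ref{sec:dcc}. Section~\ref{sec:nonfinite} treats the excluded primes. The main theorem is stated and proved in Section~\ref{sec:mainproof}.

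\section{Polynomial functions and their types}\label{sec:polynomial}

Commutators are left-normed. Fix a finite abelian group $C$ and integers $s\ge1$ and $D\ge0$. For a group $G$, extend a function $f:G^s\to C$ additively to $\Z[G^s]=\Z[G]^{\otimes s}$. We say that $f$ has \emph{degree at most $D$} if it vanishes on $I^{D+1}$, where $I$ is the augmentation ideal of $\Z[G^s]$.

\begin{lemma}\label{commutator}
Let $G$ be metabelian and nilpotent of class at most $d$, and let $\xi:G'\to C$ be a homomorphism. If $u(y_1,\ldots,y_s)$ lies in the derived subgroup of the free group, then $\xi\circ u:G^s\to C$ has degree at most $d$.
\end{lemma}
\begin{proof}
The ideal $I^{d+1}$ is spanned by the products $(\gamma_0-1)\cdots(\gamma_d-1)$ with $\gamma_i\in G^s$. Let $F$ be the free metabelian nilpotent group of class $d$ on $d+1$ families $\tilde\gamma_0,\ldots,\tilde\gamma_d$ of $s$ generators. Let $\delta_i$ be the endomorphism killing the $i$th family. The $\delta_i$ commute and act on the abelian group $F'$. The value of $\xi\circ u$ on the above product is a homomorphic image of
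\[
(1-\delta_0)\cdots(1-\delta_d)\,u(\tilde\gamma_0\cdots\tilde\gamma_d).
\]
The group $F'$ is generated by commutators of weights $2,\ldots,d$ in the generators. Each of these omits some family, so it is killed by some $1-\delta_i$.
\end{proof}

For the rest of this section $f$ has degree at most $D$. A \emph{monomial} in a finite set $X$ is an $s$-tuple $\mu$ of words in $X$, not all empty. Its length is the total number of letters. For $g\in G^X$, let $\mu(g)\in\Z[G]^{\otimes s}$ be obtained by replacing each letter $x$ by $g_x-1$. The \emph{type} of $g$ is the function
\[
[g]:\mu\longmapsto f(\mu(g)).
\]
It vanishes on monomials of length greater than $D$, so the types of $X$-tuples lie in a finite abelian group. Together with $f(1)$, the type determines $f(g_{x_1},\ldots,g_{x_s})$ for all $x_1,\ldots,x_s\in X$.

Let $A$ be a finite list of elements of $G$. A tuple $z$ is \emph{orthogonal} to $A$, written $z\perp A$, if $f$ vanishes on every monomial in the entries of $z$ and $A$ that contains at least one entry of each. Products of tuples are taken entrywise. We expand monomials by means of
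\begin{equation}\label{expand}
gz-1=(g-1)+(z-1)+(g-1)(z-1).
\end{equation}

\begin{lemma}\label{additive}
If $z\perp g$, then $[gz]=[zg]=[g]+[z]$. If $z\perp A$ and $z'\perp(A,z)$, then $zz'\perp A$.
\end{lemma}
\begin{proof}
By \eqref{expand}, $\mu(gz)-\mu(g)-\mu(z)$ is a sum of monomials containing entries of both $g$ and $z$, and likewise for $zg$. For the second assertion, expand a monomial containing entries of both $zz'$ and $A$. Each resulting term contains an entry of $A$. It vanishes because $z'\perp(A,z)$ if it contains an entry of $z'$, and because $z\perp A$ otherwise.
\end{proof}

Given tuples $y_1,y_2,\ldots$ and a finite set $E$ of indices, let $y_E$ be the product of the $y_i$, $i\in E$, in decreasing order of $i$.

\begin{lemma}\label{null}
There is an integer $N$, depending only on $s,D,C,|X|$ and $|A|$, with the following property. For any $y_1,\ldots,y_N\in G^X$, some nonempty $E$ satisfies $[y_E]=0$ and $y_E\perp A$.
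\end{lemma}
\begin{proof}
Let $\Phi(E)$ be the list of values of $f$ on the monomials of length at most $D$ in $(y_E,A)$ that contain an entry of $y_E$. It lies in a fixed finite power of $C$. Expansion by \eqref{expand} gives
\[
\Phi(E)=\sum_{E'\subseteq E,\ 1\le|E'|\le D}\varphi(E'),
\]
where $\varphi(E')$ collects the terms involving exactly the indices in $E'$ and does not depend on $E$. If $N$ is large, Ramsey's theorem gives a set $E$ of size $M=|C|\,D!$ on whose subsets $\varphi$ depends only on cardinality. Since $|C|$ divides $\binom Mj$ for $1\le j\le D$, we get $\Phi(E)=0$.
\end{proof}

\begin{lemma}\label{reservoir}
Let $H$ be a subgroup of $G^X$ and let $A$ be a finite list. There is a finite set $R\subseteq H$ such that every $y\in H$ satisfies $yu\perp A$ for some $u\in R$.
\end{lemma}
\begin{proof}
Otherwise we can choose $y_1,y_2,\ldots\in H$ successively so that $y_iy_E\not\perp A$ for every $E\subseteq\{1,\ldots,i-1\}$. This contradicts Lemma~\ref{null}.
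\end{proof}

Suppose that $D\ge1$. Consider the monomials of length at most $D$ in the letters of $A$ and variables $y_1,\ldots,y_D$ that contain a letter of $A$ and contain each $y_i$ at most once. Let $f^A(y_1,\ldots,y_D)$ be the list of values of $f$ on them. Thus $f^A$ maps $G^D$ to a finite power of $C$. Its values on the entries of a tuple $g$ record the values of $f$ on all monomials in $(g,A)$ that contain a letter of $A$.

\begin{lemma}\label{lower}
The function $f^A$ has degree at most $D-1$.
\end{lemma}
\begin{proof}
Let $J$ be the augmentation ideal of $\Z[G]$. Take $u_i\in J^{t_i}$ with $\sum t_i=D$, where $J^0=\Z[G]$. To evaluate a coordinate of $f^A$ at $u_1\otimes\cdots\otimes u_D$, substitute $u_i-\aug(u_i)$ for $y_i-1$ if $y_i$ occurs in the monomial, and multiply by $\aug(u_i)$ if it does not. The result is zero if $t_i>0$ for an absent variable. Otherwise the argument of $f$ lies in $I^{D+1}$, because a letter of $A$ supplies one further factor from $I$.
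\end{proof}

\section{An ordered embedding theorem}\label{sec:embedding}

Fix $s,D,C$ and a finite alphabet $\Omega$. A \emph{configuration} $(G,f,g,w)$ consists of a group $G$, a function $f:G^s\to C$ of degree at most $D$, a sequence $g=(g_1,\ldots,g_r)$ in $G$, and a word $w\in\Omega^r$. A position $i$ is \emph{solitary} if the letter $w(i)$ occurs only once in $w$.

An \emph{embedding} of $(G,f,g,w)$ in $(G^*,f^*,g^*,w^*)$ consists of a strictly increasing map $\sigma$ between the sets of positions and a tuple $h=(h_1,\ldots,h_r)$ in $G^*$ such that
\begin{enumerate}[label=(E\arabic*)]
\item $w^*(\sigma(i))=w(i)$ for all $i$;
\item $h_i\in g^*_{\sigma(i)}\langle g^*_t:t<\sigma(i)\rangle$ for all $i$, and $h_i=g^*_{\sigma(i)}$ if $i$ is solitary;
\item $f^*(1)=f(1)$ and $[h]=[g]$.
\end{enumerate}

\begin{theorem}\label{wqo}
In every infinite sequence of configurations, some term embeds in a later one.
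\end{theorem}

Let the terms be $(G_k,f_k,g_k,w_k)$, of lengths $r_k$. Fix a nonprincipal ultrafilter on the indices $k$; ``almost all'' refers to it. Let $(G,f,g,w)$ be the ultraproduct. Its positions form a linearly ordered set, and $f$ has degree at most $D$.

An \emph{interval} will mean an ultraproduct $S$ of intervals $S_k\subseteq\{1,\ldots,r_k\}$. Let $G_S$ be the ultraproduct of the groups $\langle g_{k,t}:t\le\max S_k\rangle$. For a position $q=(q_k)$, let $G_{<q}$ be the ultraproduct of the groups $\langle g_{k,t}:t<q_k\rangle$.

\subsection{Blocks}
The \emph{alphabet} of an interval is the set of letters occurring in it. A nonempty interval is a \emph{block} if every finite word over its alphabet occurs in it as a subsequence. A \emph{segmentation} is a partition into finitely many points and blocks.

\begin{lemma}\label{segment}
Every interval has a segmentation. If it has alphabet $B$ and omits some word over $B$, the blocks can be chosen with alphabets smaller than $B$.
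\end{lemma}
\begin{proof}
Suppose that $b_1\cdots b_t$ is omitted. Take the first occurrence of $b_1$, then the next occurrence of $b_2$, and continue until this fails. The chosen points divide the rest of the interval into intervals, each missing a letter of $B$. Apply induction on $|B|$.
\end{proof}

Let $S$ be a block with alphabet $B$, and let $e\ge0$ be an integer. Remove from $S$ the shortest final interval containing every word of length $e$ over $B$, and call the remainder $S^e$. By minimality the removed interval omits some word $u$ over $B$. Since $S$ contains $vu$ for every word $v$ over $B$, the interval $S^e$ is a block with alphabet $B$.

To \emph{cut $S$ at depth $e$} is to replace it by $S^e$ followed by a segmentation of $S\setminus S^e$ whose blocks have smaller alphabets. A \emph{refinement} of a segmentation is the result of finitely many cuts.

After a refinement, $S$ is divided into an initial block and a final interval omitting some word over $B$. Hence, for each $e$ and all sufficiently large $e'$,
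\begin{equation}\label{deep}
G_{S^{e'}}\le G_{T^e}\quad\text{and}\quad G_{S^{e'}}\le G_{<q}
\end{equation}
for every block $T\subseteq S$ and every point $q\in S$ of the refinement.

\subsection{Recurrent types}
Fix a segmentation. A \emph{sorted set} is a finite set $X$ with a block $S_x$ assigned to each $x\in X$. Let $\Rec_e(X)$ be the set of types $\eta$ with the following property: for every finite list $A$ in $G$ there is a tuple
\[
z\in\prod_{x\in X}G_{S_x^e}\quad\text{with}\quad z\perp A\quad\text{and}\quad[z]=\eta.
\]
This finite set contains zero and is closed under addition by Lemma~\ref{additive}, so it is a group. It decreases with $e$, and we denote its eventual value by $\Rec_\infty(X)$.

\begin{lemma}\label{local}
A type $\delta$ lies in $\Rec_e(X)$ if its restriction $\delta_Y$ lies in $\Rec_e(Y)$ for every $Y\subseteq X$ with $|Y|\le D$.
\end{lemma}
\begin{proof}
Extend $\delta_Y$ by zero on the monomials that involve a letter outside $Y$. Extending tuples by $1$ shows that the result lies in $\Rec_e(X)$. A monomial on which $\delta$ is nonzero involves at most $D$ letters. By inclusion and exclusion, $\delta$ is therefore an integer combination of the extended types.
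\end{proof}

Call a sorted set $Y$ \emph{stable} if $\Rec_0(Y)=\Rec_\infty(Y)$. Call a segmentation \emph{stable} if all its sorted sets of size at most $D$ are stable.

\begin{lemma}\label{stable}
Every segmentation has a stable refinement.
\end{lemma}
\begin{proof}
Define the weight of a sorted set to be the sum of the sizes of the alphabets of its blocks $S_x$. Up to isomorphism there are finitely many sorted sets $Y$ with $|Y|\le D$. Choose $e$ with $\Rec_e(Y)=\Rec_\infty(Y)$ for all of them, and cut every block at depth $e$.

Let $Y'$ be a sorted set of size at most $D$ for the new segmentation. Let $Y$ be obtained by replacing each of its blocks by the old block containing it. By \eqref{deep},
\[
\Rec_\infty(Y)\subseteq\Rec_\infty(Y')\subseteq\Rec_0(Y')\subseteq\Rec_0(Y).
\]
Thus $Y'$ is stable if $Y$ is. If all blocks of $Y'$ have the form $S^e$, then $\Rec_0(Y')=\Rec_e(Y)=\Rec_\infty(Y)$, and again $Y'$ is stable. In every other case $Y'$ has smaller weight than $Y$. So the largest weight of an unstable set of size at most $D$ has decreased, and finitely many repetitions suffice.
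\end{proof}

\subsection{Realizing the finite configurations}
For almost all $k$, a segmentation induces a partition of $\{1,\ldots,r_k\}$. We may then speak of the point or block to which a position $i\le r_k$ corresponds.

\begin{proposition}\label{realize}
Every segmentation $\Sigma$ has a refinement $\Sigma'$ such that, for almost all $k$, the following holds. For every $e\ge0$ there is a tuple $h\in G^{r_k}$ with $[h]=[g_k]$ and
\begin{enumerate}[label=\textup{(\alph*)}]
\item $h_i=g_q$ if $i$ corresponds to a point $q$ of $\Sigma$;
\item $h_i\in g_qG_{<q}$ if $i$ corresponds to a point $q$ of $\Sigma'$;
\item $h_i\in G_{T^e}$ if $i$ corresponds to a block $T$ of $\Sigma'$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $D$, for all $s$ and $C$ at once. If $D=0$, all types are zero. Take $\Sigma'=\Sigma$, with $h_i=g_q$ at points and $h_i=1$ in blocks.

Let $D\ge1$, and let $\Sigma_1$ be a stable refinement of $\Sigma$. Below, $Y$ ranges over its sorted sets of size at most $D$, and $G_Y=\prod_{x\in Y}G_{S_x}$. Each type outside $\Rec_0(Y)$ is excluded by some finite list. Joining these lists gives a finite list $A_0$ such that
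\begin{equation}\label{one}
y\in G_Y,\ y\perp A_0\quad\Longrightarrow\quad[y]\in\Rec_0(Y).
\end{equation}
Lemma~\ref{reservoir} gives finite sets $R_Y\subseteq G_Y$ such that
\begin{equation}\label{two}
\text{every }y\in G_Y\text{ satisfies }yu\perp A_0\text{ for some }u\in R_Y.
\end{equation}
Let $A$ list the elements of $A_0$, the entries of all tuples in the sets $R_Y$, and the elements $g_q$ for the points $q$ of $\Sigma_1$. Choose representatives $A_k$ in $G_k$. By \L o\'s's theorem, for almost all $k$ the statements \eqref{one} and \eqref{two} hold in $G_k$, with the same finite sets of types $\Rec_0(Y)$, and $f_k^{A_k}(1)=f^A(1)$.

By Lemma~\ref{lower}, the induction hypothesis applies to the functions $f_k^{A_k}$ and the segmentation $\Sigma_1$. It gives a refinement $\Sigma'$ and, for almost all $k$ and every $e$, a tuple $h$. This tuple satisfies (a) for $\Sigma_1$, and (b) and (c) for $\Sigma'$. Moreover,
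\begin{equation}\label{three}
f(\mu(h,A))=f_k(\mu(g_k,A_k))
\end{equation}
for every monomial $\mu$ containing a letter of $A$.

Let $X$ be the sorted set of positions $i\le r_k$ that correspond to blocks of $\Sigma_1$. Take $Y\subseteq X$ with $|Y|\le D$, and write $g_{k,Y}$ and $h_Y$ for the restricted tuples. Then $h_Y\in G_Y$. By \eqref{two} in $G_k$, there is $u\in R_Y$ whose representative $u_k$ makes $g_{k,Y}u_k$ orthogonal to the representatives of $A_0$. After expansion by \eqref{expand}, this orthogonality involves only monomials containing a letter of $A_0$. Hence \eqref{three} gives $h_Yu\perp A_0$.

Similarly, $[h_Yu]-[h_Y]$ involves only monomials containing an entry of $u$, so it equals $[g_{k,Y}u_k]-[g_{k,Y}]$. Applying \eqref{one} in $G_k$ and in $G$, we obtain
\[
[g_{k,Y}]-[h_Y]=[g_{k,Y}u_k]-[h_Yu]\in\Rec_0(Y)=\Rec_\infty(Y).
\]
By Lemma~\ref{local}, the type $\delta=[g_{k,X}]-[h_X]$ lies in $\Rec_{e'}(X)$ for every $e'$.

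Choose $e'$ so that \eqref{deep} holds for $\Sigma'$ and all blocks $S$ of $\Sigma_1$. Take $z\in\prod_{x\in X}G_{S_x^{e'}}$ of type $\delta$ and orthogonal to $h$, and put $z_i=1$ for $i\notin X$. Then $hz$ satisfies (a)--(c), and $[hz]=[h]+[z]$. On monomials in $X$, this type equals $[g_k]$ by the choice of $\delta$. On a monomial containing a point of $\Sigma_1$, the type $[z]$ vanishes and $[h]$ agrees with $[g_k]$ by \eqref{three}. Thus $[hz]=[g_k]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wqo}]
The set of letters occurring exactly once in $w_k$ is the same for almost all $k$. Choose a segmentation $\Sigma$ in which their positions are points, and let $\Sigma'$ be given by Proposition~\ref{realize}. Fix an index $k$ for which the proposition holds, the solitary letters are those just chosen, $f_k(1)=f(1)$, and each part of $\Sigma'$ has the same alphabet in $w_k$ as in $w$. Let $N$ be given by Lemma~\ref{null} for $|X|=1$ and $|A|=r_k$. Take the tuple $h$ of the proposition for $e=Nr_k$.

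If $i$ corresponds to a point $q$, put $\sigma(i)=q$. Now let $i_1<\cdots<i_t$ be the positions corresponding to a block $T$. The word $w_k(i_1)^N\cdots w_k(i_t)^N$ occurs in $T\setminus T^e$. An occurrence assigns to each of these positions $i$ a set of $N$ positions with letter $w_k(i)$, and the sets follow one another in order.

Treat the positions $i$ one at a time. By Lemma~\ref{null}, some nonempty decreasing product $z_i$ of the generators at the assigned positions has type zero and is orthogonal to the current tuple $h$. Replace $h_i$ by $z_ih_i$, and let $\sigma(i)$ be the largest position used in $z_i$. The type of $h$ is unchanged by Lemma~\ref{additive}, and now $h_i\in g_{\sigma(i)}G_{<\sigma(i)}$.

At the end, $\sigma$ and $h$ satisfy (E1)--(E3) in the ultraproduct, with $G_{<\sigma(i)}$ as the subgroup in (E2). These are finitely many conditions. By \L o\'s's theorem they hold in the $l$th configuration for almost all $l$, and so for some $l>k$.
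\end{proof}

\section{Free extensions and their central factors}\label{sec:factors}

We use two classical finite basis theorems.

\begin{theorem}[Lyndon \cite{Ly}, Higman \cite{H59}]\label{classical}
Every nilpotent variety is finitely based. If $\mathfrak U$ is a nilpotent variety and $\V$ is finitely based, then $\mathfrak U\V$ is finitely based.
\end{theorem}

Fix $c,m\ge1$ and let $\pi$ be the set of primes dividing $m$. In this section and the next, $\W$ is a metabelian variety of class at most $d$, where $d\ge2$, and of finite exponent $n$. We assume that its $\pi$-groups are abelian. Write $n=ab$, where $a$ is a $\pi$-number and $b$ is coprime to $m$. Then $\W=\A_a\vee\W_1$, where $\W_1$ consists of the groups in $\W$ of exponent dividing $b$. The variety $\V=\N_{c,m}\W$ is soluble of finite exponent, hence locally finite.

\subsection{The extensions}
Let $F_r$ be the free group of rank $r$ in $\W$. Let $H_r$ be the free group on $x_1,\ldots,x_r$ in $\N_{c,m}\A_a\vee\W_1$. The two varieties in this join have coprime exponents, so
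\[
H_r=P_r\times Q_r,
\]
with $P_r$ free in $\N_{c,m}\A_a$ and $Q_r$ free in $\W_1$. The component $t_i$ of $x_i$ in $P_r$ is a fixed power of $x_i$. The kernel of $H_r\to F_r$ is normally generated by the elements
\[
t_i^a,\qquad [t_i,t_{i'}]\quad(i<i'),
\]
which we call \emph{relators}. We identify $F_r'$ with $Q_r'$. This group is abelian, has order prime to $m$, and centralizes the relators. Also $F_r/F_r'=(\Z/n)^r$.

Form the free product of $H_r$ with the free group on $y_1,y_2,\ldots$, and map it onto $F_r$ by killing all $y_i$. Factor out the $\N_{c,m}$-verbal subgroup of the kernel. Call the resulting group $E_r$, and let $N_r$ be the image of the kernel. Then $N_r\in\N_{c,m}$ and $E_r/N_r=F_r$, so $E_r\in\V$.

A homomorphism $H_r\to H_{r'}$, together with any choice of images in $N_{r'}$ for the $y_i$, defines a homomorphism $E_r\to E_{r'}$ taking $N_r$ into $N_{r'}$. We call these homomorphisms \emph{admissible}.

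\begin{lemma}\label{cover}
Every finite group $G\in\V$ is a quotient of some $E_r$.
\end{lemma}
\begin{proof}
Let $N\in\N_{c,m}$ be normal in $G$ with $G/N\in\W$. The preimage $P$ of the Hall $\pi$-subgroup of $G/N$ is a normal Hall subgroup of $G$. By the Schur--Zassenhaus theorem it has a complement $Q$, and $Q\in\W_1$. Since $Q$ centralizes $P/N$ and acts coprimely, $P=C_P(Q)N$. The group $C_P(Q)\times Q$ is a quotient of some $H_r$. Map the $y_i$ onto the elements of $N$. The relators also map into $N$, so the resulting epimorphism factors through $E_r$.
\end{proof}

Fix $j$ with $1\le j\le c$, and write
\[
\Lambda_r=\gamma_j(N_r)/\gamma_{j+1}(N_r)
\]
additively. The group $N_r/N_r'$ is a right $(\Z/m)[F_r]$-module generated by the $y_i$ and the relators. Commutation gives a $j$-linear map from it to $\Lambda_r$. We call the values of this map \emph{brackets}; they span $\Lambda_r$. A \emph{system} is a family $U=(U_r)$ of subgroups $U_r\le\Lambda_r$ preserved by all admissible homomorphisms.

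\subsection{Isolating a character}
For $L\le F_r'$ put $e_L=|L|^{-1}\sum_{z\in L}z\in(\Z/m)[F_r']$. Let $\epsilon_L$ be an admissible endomorphism that fixes $H_r$ and sends each $y_i$ to an element of class $y_ie_L$ in $N_r/N_r'$. Let $\Lambda_{r,L}$ be spanned by the brackets
\begin{equation}\label{bracket}
[\beta_1\gamma_1,\ldots,\beta_j\gamma_j],\qquad \gamma_1,\ldots,\gamma_j\in F_r,
\end{equation}
where each $\beta_\nu$ is a relator or one of $y_1e_L,\ldots,y_je_L$. Since $L$ fixes every $\beta_\nu$, the bracket depends on $\gamma_\nu$ only through $L\gamma_\nu$. Put $C=(\Z/n)^j$.

\begin{lemma}\label{isolate}
If $U\subsetneq U^*$ are systems, there are an integer $r$ and a homomorphism $\xi:F_r'\to C$ such that $U^*_r\setminus U_r$ meets $\Lambda_{r,\ker\xi}$.
\end{lemma}
\begin{proof}
Take $u\in U_r^*\setminus U_r$ and expand it in brackets of conjugates of the module generators. Group the terms according to the set of variables $y_i$ they involve. Each group is an integer combination of images of $u$ under deletions of some of the $y_i$. So each lies in $U_r^*$, and one lies outside $U_r$. After permuting the $y_i$, we may assume that $u$ involves only $y_1,\ldots,y_j$.

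For $M\le F_r'$ with cyclic quotient, let $\varepsilon_M$ be the sum of the primitive idempotents of $\mathbb C[F_r']$ belonging to the characters with kernel $M$. Its coefficients lie in $\Z[1/|F_r'|]$, so it can be reduced modulo $m$. These idempotents are orthogonal, their sum is $1$, and $e_L=\sum_{M\ge L}\varepsilon_M$.

Expand $u$ further, so that every entry involving a variable $y_i$ has the form $y_i\varepsilon_M\gamma$ with $\gamma\in F_r$. For $K\le F_r'$, let $u_K$ be the sum of the terms in which the subgroups $M$ that occur have intersection $K$; the empty intersection is $F_r'$. Then
\[
\epsilon_L(u)=\sum_{K\ge L}u_K .
\]
By M\"obius inversion, $u_K$ is an integer combination of the elements $\epsilon_L(u)$ with $L\ge K$. If $u_K\ne0$, then $F_r'/K$ embeds in $C$, and hence so does each of its quotients. Thus $u$ is an integer combination of elements $\epsilon_L(u)$ for which $F_r'/L$ embeds in $C$. All of these lie in $U_r^*\cap\Lambda_{r,L}$, and one of them lies outside $U_r$.
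\end{proof}

\section{The descending chain condition}\label{sec:dcc}

Give the bracket \eqref{bracket} the \emph{weight} $(Y,v)$. Here $Y\subseteq\{1,\ldots,r\}$ is the set of indices occurring in its relators, and $v=(v_1,\ldots,v_j)$ is the image of $(\gamma_1,\ldots,\gamma_j)$ in $(F_r/F_r')^j$. We view $v$ as a word of length $r$ over $(\Z/n)^j$, and fix a total order on this alphabet.

Put $Y^0<Y$ if the largest element of their symmetric difference lies in $Y$. Compare words at the last position where they differ. Order weights first by $Y$ and then by $v$. The \emph{height} of a nonzero $u\in\Lambda_{r,L}$ is the least weight $\omega$ such that $u$ is a combination of brackets \eqref{bracket} of weight at most $\omega$.

\begin{proposition}\label{acc}
Systems satisfy the ascending chain condition.
\end{proposition}
\begin{proof}
Suppose that $U^{1}\subsetneq U^{2}\subsetneq\cdots$. By Lemma~\ref{isolate}, choose $r_k$ and $\xi_k:F_{r_k}'\to C$, with kernel $L_k$, and an element
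\[
u_k\in\bigl(U^{k+1}_{r_k}\setminus U^k_{r_k}\bigr)\cap\Lambda_{r_k,L_k}.
\]
Take $u_k$ of least possible height for this $r_k$ and $L_k$.

\emph{Encoding the height.} Suppress the index $k$ and let the height be $(Y,v)$. Label the position $i$ by $(v(i),\iota(i))$, where $\iota(i)$ is the rank of $i$ in $Y$ if $i\in Y$, and is $0$ otherwise. Since $|Y|\le2j$, the labels come from a fixed finite set.

For each label $\lambda$ that occurs, let $p_\lambda\in H_r$ be the decreasing product of the $x_i$ with label $\lambda$. Put $g_i=p_\lambda$ if $i$ is the last position with label $\lambda$, and $g_i=x_i$ if $i$ is not the last position with its label. Then
\begin{equation}\label{triangular}
g_i\in x_i\langle x_t:t<i\rangle.
\end{equation}
So the $g_i$ generate the finite relatively free group $H_r$, and therefore generate it freely. Let $w$ be the word of labels, with a star added to the last occurrence of each label. The starred positions are solitary. Define $f:H_r^d\to C^{d-1}$ by
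\[
f(z_1,\ldots,z_d)=\bigl(\xi[\bar z_1,\bar z_2],\ \ldots,\ \xi[\bar z_1,\ldots,\bar z_d]\bigr),
\]
where bars denote images in $F_r$. By Lemma~\ref{commutator}, $f$ has degree at most $d$. Thus $(H_r,f,g,w)$ is a configuration.

Write the first component of $\lambda$ as $(\lambda_1,\ldots,\lambda_j)$ with $0\le\lambda_\nu<n$. Put $\tilde v_\nu=\prod_\lambda\bar p_\lambda^{\,\lambda_\nu}$, in a fixed order of the labels. This element of $F_r$ lifts $v_\nu$. In a bracket of weight exactly $(Y,v)$ we have $\gamma_\nu=z_\nu\tilde v_\nu$ with $z_\nu\in F_r'$. The bracket is determined by the values $\xi(z_\nu)\in C$ and the symbols $\beta_\nu$, with relator indices recorded by their ranks in $Y$. Call these data its \emph{shape}. The shapes lie in a finite set independent of $k$.

Write $u_k$ as a combination of brackets of weight at most its height. Record the coefficient in $\Z/m$ of each shape of the top weight. For infinitely many $k$, both this coefficient list and the set of labels are the same. We keep only those $k$.

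\emph{The substitution.} Theorem~\ref{wqo} gives indices $k<l$ and an embedding $(\sigma,h)$ of the $k$th configuration in the $l$th. Use plain symbols for the data of index $k$, and starred symbols for those of index $l$. Let $\theta:H_r\to H_{r^*}$ send $g_i$ to $h_i$. It has three properties.

First, $\xi^*\theta=\xi$ on $F_r'$. Indeed, $F_r'$ is generated by the commutators of weights $2,\ldots,d$ in the $\bar g_i$, and (E3) preserves the values of $\xi$ on them. In particular $\theta(L)\le L^*$.

Second, $\theta(p_\lambda)=p^*_\lambda$ for every label $\lambda$, by (E1) and (E2) at the starred positions. Hence $\theta(\tilde v_\nu)=\tilde v_\nu^*$. A position in $Y$ is the only one with its label, so $\sigma(Y)=Y^*$ and $\theta(x_i)=x_{\sigma(i)}$ for $i\in Y$.

Third, \eqref{triangular} and (E2) give
\begin{equation}\label{theta}
\theta(x_i)\in x_{\sigma(i)}\langle x_t:t<\sigma(i)\rangle\qquad(1\le i\le r).
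\end{equation}

Extend $\theta$ admissibly by $y_i\mapsto y_i$, and let $\Theta$ be $\theta$ followed by $\epsilon_{L^*}$. Then $\Theta(y_ie_L)=y_ie_{L^*}\theta(e_L)=y_ie_{L^*}$. By the first two properties, $\Theta$ sends each bracket of weight $(Y,v)$ to the bracket of weight $(Y^*,v^*)$ with the same shape.

\emph{The lower terms.} Consider a bracket of weight $(Y,v^0)$ with $v^0<v$. Its image is a bracket of weight $(Y^*,\theta(v^0))$. Let $i$ be the last position where $v^0$ and $v$ differ. By \eqref{theta}, the last nonzero position of $\theta(v^0)-v^*=\theta(v^0-v)$ is $\sigma(i)$, and the entry there is $v^0(i)-v(i)$. Since $v^*(\sigma(i))=v(i)$, the letter of $\theta(v^0)$ at $\sigma(i)$ is $v^0(i)$. Hence $\theta(v^0)<v^*$.

Now consider a bracket of weight $(Y^0,v^0)$ with $Y^0<Y$. Let $i\in Y$ be the largest element of the symmetric difference, and put
\[
Z=\{\sigma(t):t\in Y,\ t>i\}\cup\{1,\ldots,\sigma(i)-1\}.
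\]
For $t\in Y^0$, the second property and \eqref{theta} place $\theta(x_t)$ in $\langle x_z:z\in Z\rangle$. So $\theta$ sends each relator of the bracket to a product of conjugates of relators with indices in $Z$ and their inverses. Every subset of $Z$ is smaller than $Y^*$. Thus the image of the bracket is a combination of brackets of weight less than $(Y^*,v^*)$.

It follows that $u_l-\Theta(u_k)$ lies in $\Lambda_{r_l,L_l}$ and is a combination of brackets of weight less than the height of $u_l$. But $\Theta(u_k)\in U^{k+1}_{r_l}\subseteq U^l_{r_l}$, so this difference belongs to $U^{l+1}_{r_l}\setminus U^l_{r_l}$. This contradicts the choice of $u_l$.
\end{proof}

\begin{theorem}\label{specht}
Let $\W$ be a nilpotent metabelian variety of finite exponent whose $p$-groups are abelian for every prime $p$ dividing $m$. Then $\N_{c,m}\W$ is Specht for every $c$.
\end{theorem}
\begin{proof}
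Let $\X_1\supseteq\X_2\supseteq\cdots$ be subvarieties of $\V=\N_{c,m}\W$, and consider their verbal subgroups $\X_k(E_r)$. The images in $F_r$ are the verbal subgroups of the varieties $\X_k\cap\W$. By Theorem~\ref{classical}, they stabilize at a stage independent of $r$.

For each $j\le c$, the images of $\X_k(E_r)\cap\gamma_j(N_r)$ in $\Lambda_r$ form an ascending chain of systems. This chain stabilizes by Proposition~\ref{acc}. Nested subgroups that agree on every factor of a finite normal series are equal. Hence, from some stage on, $\X_k(E_r)$ is independent of $k$ for all $r$.

By Lemma~\ref{cover}, the varieties $\X_k$ then contain the same finite groups. They are locally finite, so they coincide. Thus every subvariety of $\V$ is defined within $\V$ by finitely many identities. Finally, $\V$ itself is finitely based by Theorem~\ref{classical}.
\end{proof}

\section{The excluded primes}\label{sec:nonfinite}

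\begin{theorem}[Gao--Zhou, Gao--Ren]\label{limits}
There is a limit variety $\mathfrak L_2\subseteq\N_{2,4}\T_2$. For every odd prime $p$ there is a limit variety $\mathfrak L_p\subseteq\N_{p,p}\T_p$.
\end{theorem}
\begin{proof}[Source]
The first assertion is \cite[Lemma 2.3 and Theorem 7.1]{GZ}. The second is \cite[Theorem 1.1]{GR}. The generating groups there are extensions of base groups of exponent $p$ by groups in $\T_p$. Each base group is a section of $1+T^*$, for an algebra $T^*$ in which products of length $p+1$ vanish, so its class is at most $p$.
\end{proof}

\begin{lemma}\label{Tp}
A nilpotent variety containing a non-abelian $p$-group contains $\T_p$.
\end{lemma}
\begin{proof}
We follow the argument given for $p=2$ in \cite[Lemma 5.2]{GZ}. The variety contains a finite $p$-group $K$ of class exactly two. Modulo $\gamma_3$, write an identity of $K$ as a product of powers of the variables and powers of their commutators. Substituting $1$ for all variables but one shows that the exponent of $K$ divides each variable exponent. These exponents are therefore divisible by $p$, and by $4$ if $p=2$. Substituting a noncommuting pair for two variables, and $1$ for the others, then shows that $p$ divides each commutator exponent. Commutators in $\T_p$ have order dividing $p$, so the identity holds in $\T_p$.
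\end{proof}

\section{The main theorem}\label{sec:mainproof}

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $G$ be a metanilpotent group of finite exponent. If $G''$ is nilpotent and the nilpotent subgroups of $G'$ have bounded class, then $\var(G)$ is Specht. In particular, $G$ is finitely based.
\item Let $\W$ be a nilpotent metabelian variety of finite exponent, and let $\pi$ be a set of primes. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\N_{c,m}\W$ is Specht for every $c$ and every $\pi$-number $m$;
\item none of these varieties contains $\mathfrak L_p$ for any $p\in\pi$;
\item every $\pi$-group in $\W$ is abelian.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
In (2), condition (i) implies (ii) because $\mathfrak L_p$ is not finitely based. Lemma~\ref{Tp} and Theorem~\ref{limits} show that (ii) implies (iii). Theorem~\ref{specht} shows that (iii) implies (i).

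For (1), let $e>1$ be a multiple of the exponent of $G$. Choose $c$ so that $\gamma_{c+1}(G)$ and all nilpotent subgroups of $G'$ have class at most $c$. For each prime $p$ dividing $e$, write $e=p^ke_p$ with $p\nmid e_p$. Let $\W_p$ be the join of $\A_{p^k}$ with the variety of metabelian groups in $\N_{c,e_p}$. Put
\[
\V_p=\N_{c,p^k}\W_p,\qquad
\mathfrak E=\bigcap_{p\mid e}\N_{c,e_p}\N_{c,e_p}\V_p .
\]
Each $\V_p$ is Specht by Theorem~\ref{specht}. The variety $\mathfrak E$ is locally finite, and it is finitely based by Theorem~\ref{classical}.

We show that $G\in\mathfrak E$. Since $G$ is locally finite, it suffices to consider a finite subgroup $H$. Put $K=H/O_{p'}(H)$, and let $P=O_p(K)$, which is the Fitting subgroup of $K$. The nilpotent normal subgroups $\gamma_{c+1}(K)$ and $K''$ lie in $P$. Thus $K/P$ is metabelian of class at most $c$. It has no nontrivial normal $p$-subgroup, so it is a $p'$-group.

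The group $P\cap K'$ is the image of a Sylow $p$-subgroup of $H'$, so it lies in $\N_{c,p^k}$. The quotient $K/(P\cap K')$ embeds in $K/P\times K/K'$, which lies in $\W_p$. Hence $K\in\V_p$. Since $O_{p'}(H)\in\N_{c,e_p}\N_{c,e_p}$, we obtain $H\in\mathfrak E$.

Conversely, let $H$ be any finite group in $\mathfrak E$. Its order involves only primes dividing $e$, and $H/O_{p'}(H)\in\V_p$ for each of them. The subgroups $O_{p'}(H)$ intersect trivially. Therefore $\mathfrak E\subseteq\bigvee_{p\mid e}\V_p$.

The descending chain condition on subvarieties passes to finite joins. Indeed, suppose that it holds below $\mathfrak U$ and below $\mathfrak U'$, and let $(\X_k)$ be a descending chain below $\mathfrak U\vee\mathfrak U'$. The lattice of group varieties is modular, so
\[
\X_k\vee\mathfrak U=\mathfrak U\vee\bigl((\X_k\vee\mathfrak U)\cap\mathfrak U'\bigr).
\]
Hence both $\X_k\vee\mathfrak U$ and $\X_k\cap\mathfrak U$ stabilize. By modularity again, so does $\X_k$.

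Thus $\mathfrak E$ is finitely based and its subvarieties satisfy the descending chain condition. So $\mathfrak E$ is Specht, and so is its subvariety $\var(G)$.
\end{proof}

\begin{corollary}\label{consequences}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $m$ and $n$ are coprime, then $\N_{c,m}\N_{3,n}$ is Specht for every $c$.
\item A metanilpotent group of finite exponent is finitely based if its nilpotent subgroups have class at most three.
\item If a metanilpotent group $G$ of finite exponent generates a limit variety and $G''$ is nilpotent, then $G'$ contains nilpotent subgroups of arbitrarily large class.
\end{enumerate}
\end{corollary}
\begin{proof}
Groups of class at most three are metabelian, so (1) follows from Theorem~\ref{specht}. For (2), let $N$ be a normal subgroup of the given group $G$, with $N$ and $G/N$ nilpotent. Every finite $p$-subgroup of $G/N$ is the image of a finite $p$-subgroup of $G$. So $G/N$ has class at most three, and $G''\le N$ is nilpotent. Now (2) and (3) follow from Theorem~\ref{main}(1).
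\end{proof}

\end{document}
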